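# Affine spaces of matrices of constant rank over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge p\ge r\ge1$. We determine, over every field $\mathbb F$, the greatest dimension of an affine space of $n\times p$ matrices that all have rank $r$. It equals $\binom r2+r(n-r)$, except when $n=p=r+1\ge|\mathbb F|$, where it is exactly one more. We also classify the spaces of greatest dimension over every field other than $\mathbb F_2$. For $p>r$, both problems had been solved only under the assumption $|\mathbb F|>r+1$.

## 1. Introduction

For $n\ge p\ge r\ge 1$, let $d_r(n,p)$ be the greatest dimension of an affine subspace of $\mathrm M_{n,p}(\mathbb F)$ in which every matrix has rank $r$. Two sets of matrices $\mathcal S,\mathcal S'$ are *equivalent* if $\mathcal S'=A\mathcal SB$ for some invertible $A,B$.

### 1.1 Previous results

Rubei [2] proved that, over $\mathbb R$,
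$$d_r(n,p)=\binom r2+r(n-r).\tag{1}$$
De Seguins Pazzis [8] proved (1) whenever $|\mathbb F|>r+1$, and classified the spaces of that dimension under the same assumption. Independently, Rubei [3] obtained (1) for $|\mathbb F|>r+1$ and characteristic not $2$, as part of a theorem on ranks in an interval. For $p=r$, formula (1) holds over every field [1, 5].

The proofs in [3, 8] use polynomial identities that fail over small fields, and both papers leave small fields as an open problem. It is speculated in [8] that (1) remains true for them. This cannot hold without exception. Rubei observes in the final remark of [3] that the upper triangular matrices over $\mathbb F_3$ with diagonal $(t,t+1,t+2)$ give $d_2(3,3)\ge4$. The $2\times2$ analogue over $\mathbb F_2$ is the exceptional space of [4].

### 1.2 New results

**Theorem A.** *For every field $\mathbb F$ and all $n\ge p\ge r\ge1$,*
$$d_r(n,p)=\binom r2+r(n-r)+\varepsilon,\qquad \varepsilon=\begin{cases}1&\text{if } n=p=r+1\ge|\mathbb F|,\\0&\text{otherwise.}\end{cases}$$

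To describe the extremal spaces we need some terminology.

- An affine space of invertible $m\times m$ matrices is *optimal* if it has dimension $\binom m2$.
- An *anisotropic block* is a space $P+\mathrm{Alt}_m$, where $\mathrm{Alt}_m$ is the space of alternating matrices and $x^TPx\neq0$ for all $x\ne0$. It is optimal. Over a finite field $m\le2$, by the Chevalley–Warning theorem.
- The *joint* $\mathcal A_1\vee\dots\vee\mathcal A_\ell$ of spaces of square matrices consists of all block upper triangular matrices whose $i$-th diagonal block lies in $\mathcal A_i$ for each $i$.

We call the following spaces of $n\times n$ matrices *standard*.

**Type I.** A joint, in any order, of anisotropic blocks and one block $\{0_{k\times k}\}$. It has constant rank $r=n-k$ and dimension $\binom n2-\binom k2=\binom r2+r(n-r)$.

**Type II.** Here $\mathbb F=\{a_1,\dots,a_q\}$ has $q\le n$ elements. The matrices are block upper triangular, with arbitrary entries above the diagonal blocks. Among the diagonal blocks are $q$ blocks of size $1$, the *linked entries*, equal to $t-a_1,\dots,t-a_q$ for one common parameter $t\in\mathbb F$. The other diagonal blocks range over anisotropic blocks, independently of each other and of $t$. Exactly one linked entry vanishes, so the space has constant rank $n-1$. Its dimension is $\binom n2+1$.

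**Theorem B.** *Let $|\mathbb F|\ge3$ and $n\ge p>r\ge1$. Up to equivalence, the affine subspaces of $\mathrm M_{n,p}(\mathbb F)$ of constant rank $r$ and dimension $d_r(n,p)$ are exactly the following.*

1. *If $n>p$: the spaces $\left\{\begin{pmatrix}W&0\\B&0\end{pmatrix}:W\in\mathcal W,\ B\in\mathrm M_{n-r,r}(\mathbb F)\right\}$ with $\mathcal W\subseteq\mathrm M_r(\mathbb F)$ optimal.*
2. *If $n=p$ and $\varepsilon=0$: the standard spaces of type I with $k=n-r$.*
3. *If $\varepsilon=1$: the standard spaces of type II.*

The assumption $|\mathbb F|\ge3$ cannot be dropped (Section 6).

### 1.3 Results used

**(K1)** [1, 5] Over any field, an affine space of $n\times r$ matrices of rank $r$ has dimension at most $\binom r2+r(n-r)$.

**(K2)** [6] If $|\mathbb F|\ge3$, every optimal space is equivalent to a joint of anisotropic blocks.

**(K3)** [7] If $|\mathbb F|\ge3$, a space attaining the bound in (K1) is equivalent to $\left\{\begin{pmatrix}W\\B\end{pmatrix}:W\in\mathcal W,\ B\in\mathrm M_{n-r,r}(\mathbb F)\right\}$ with $\mathcal W$ optimal.

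**(K4)** [8] Theorems A and B hold when $|\mathbb F|>r+1$. In [8] the square extremal spaces are written $\mathcal M\wedge_{n,n}\mathcal N$ with $\mathcal M,\mathcal N$ optimal. Permuting rows and columns turns this into $\mathcal N\vee\{0\}\vee\mathcal M$, which is of type I by (K2).

By (K4), **we assume from now on that $\mathbb F=\mathbb F_q$ is finite.**

As in [5], we remove one row and one column and control the loss of dimension through rank-one matrices. The main new ingredient is a double count (Lemma 4). It shows that the space is rigid when no row and column can be removed cheaply.

## 2. Pivots, cuts and diagonal blocks

Fix $k\ge1$ and put $Q=q^k$. Let $U,V$ be vector spaces of dimension $n\ge k$. A *$k$-space of size $n$* is an affine subspace $\mathcal S\subseteq\mathrm{Hom}(U,V)$ all of whose elements have nullity $k$. Put
$$\delta(n)=\binom n2-\binom k2+\varepsilon(n),$$
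where $\varepsilon(n)=1$ if $k=1$ and $n\ge q$, and $\varepsilon(n)=0$ otherwise. Our first goal is to prove $\dim\mathcal S\le\delta(n)$.

The direction of an affine space $\mathcal S,\mathcal T,\mathcal D$ is written $S,T,D$. For $y\in V$ and $f\in U^*$, the map $u\mapsto f(u)y$ is written $y\otimes f$. The annihilator of $Z\subseteq U$ is $Z^\perp$. Probabilities refer to a uniformly random element $M$ of the affine space under discussion. Thus
$$\Pr(Mx=y)=\begin{cases}q^{-\dim Sx}&\text{if }y\in\mathcal Sx,\\0&\text{otherwise.}\end{cases}$$

**Lemma 1.** *Let $M:U\to V$ be linear, let $y\in V$ be nonzero, and let $Z\subseteq U$ be a subspace. Suppose that $\operatorname{rk}(M+y\otimes f)=\operatorname{rk}M$ for all $f\in Z^\perp$.*

*(a) If $y\in\operatorname{im}M$, then $y\in MZ$.*

*(b) If $y\notin\operatorname{im}M$, then $\ker M\subseteq Z$.*

*Proof.* Let $G=M^{-1}(\mathbb Fy)$ and write $Mu=g(u)y$ for $u\in G$. Then $\ker(M+y\otimes f)=\ker(g+f|_G)$.

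In case (a), $g\ne0$. If $g$ vanished on $G\cap Z$, then $-g$ would extend to some $f\in Z^\perp$, and the rank would drop. So $g(u)=1$ for some $u\in G\cap Z$.

In case (b), $g=0$ and $G=\ker M$. Hence every $f\in Z^\perp$ vanishes on $G$. ∎

Let $\mathcal S$ be a $k$-space of size $n$. For $y\neq0$ put
$$R(y)=\{f:y\otimes f\in S\},\qquad Z(y)=\bigcap_{f\in R(y)}\ker f,\qquad R_x(y)=\{f\in R(y):f(x)=0\}.$$
Lemma 1 applies to every $M\in\mathcal S$ with $Z=Z(y)$.

### Pivots

A *pivot* is a pair $(x,y)$ with $y\in\mathcal Sx\setminus\{0\}$. The maps $U/\mathbb Fx\to V/\mathbb Fy$ induced by those $M\in\mathcal S$ with $Mx=y$ form a $k$-space $\mathcal S[x,y]$ of size $n-1$.

The condition $Mx=y$ has codimension $\dim Sx$. The elements of $S$ that kill $x$ and induce zero form the space $y\otimes R_x(y)$. Hence
$$\dim\mathcal S=\dim\mathcal S[x,y]+c(x,y),\tag{2}$$
where the *cost* of the pivot is
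$$c(x,y)=\dim Sx+\dim R_x(y)=n+\dim Sx-\dim\bigl(Z(y)+\mathbb Fx\bigr).$$

### Cuts

A *cut* is a pair of subspaces $Z\subseteq U$, $W\subseteq V$ with $\dim Z=\dim W$ and $W\otimes Z^\perp\subseteq S$. Cuts depend only on the direction $S$.

**Lemma 2.** *Suppose that $W\otimes Z^\perp\subseteq S$ and $\dim Z\le\dim W$. Then $(Z,W)$ is a cut. Moreover, for every $M\in\mathcal S$ we have $MZ\subseteq W$, and $M|_Z$ has nullity $0$ or $k$.*

*Proof.* By Lemma 1(a), $W\cap\operatorname{im}M\subseteq MZ$. If $W\subseteq\operatorname{im}M$, this forces $M$ to map $Z$ bijectively onto $W$. Otherwise $\ker M\subseteq Z$ by Lemma 1(b), and
$$\dim Z-k=\dim MZ\ge\dim(W\cap\operatorname{im}M)\ge\dim W-k.$$
Equality must hold throughout. So $\dim Z=\dim W$ and $MZ=W\cap\operatorname{im}M$. ∎

**Lemma 3.** *The cuts form a chain.*

*Proof.* Let $(Z,W)$ and $(Z',W')$ be cuts with $\dim Z\le\dim Z'$. If $Z\not\subseteq Z'$, then $W'\subseteq SZ\subseteq W$, so $W=W'$. Then $W\otimes(Z\cap Z')^\perp\subseteq S$ with $\dim(Z\cap Z')<\dim W$, contradicting Lemma 2.

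So $Z\subseteq Z'$. Now $(W+W')\otimes Z'^\perp\subseteq S$, and Lemma 2 gives $W\subseteq W'$. ∎

### Diagonal blocks

List all the cuts as $(0,0)=(U_0,V_0)\subsetneq\dots\subsetneq(U_\ell,V_\ell)=(U,V)$. Put $\bar U_i=U_i/U_{i-1}$, $\bar V_i=V_i/V_{i-1}$ and $n_i=\dim\bar U_i$. Vectors in $U_i\setminus U_{i-1}$ or in $V_i\setminus V_{i-1}$ have *level $i$*, and a bar denotes their class in the quotient.

Each $M\in\mathcal S$ induces diagonal blocks $M_i:\bar U_i\to\bar V_i$. Let $\mathcal S_i$ be the affine space of all the $M_i$, and let $\mathcal D$ be that of all the tuples $(M_1,\dots,M_\ell)$. In adapted bases, $\mathcal S$ consists of all block upper triangular matrices with diagonal in $\mathcal D$. Therefore
$$\dim\mathcal S=\binom n2-\sum_i\binom{n_i}2+\dim\mathcal D.\tag{3}$$
We record four facts.

**(B1)** *For each $M\in\mathcal S$, exactly one $M_i$ is singular, and it has nullity $k$.*

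We may take $M$ block diagonal. By Lemma 2, every initial partial sum of the nullities of the $M_i$ is $0$ or $k$, and the total is $k$.

**(B2)** *If $x$ has level $i$, then $\mathcal Sx$ is the full preimage of $\mathcal S_i\bar x$ in $V_i$.*

Indeed, $V_{i-1}\otimes U_{i-1}^\perp\subseteq S$ gives $V_{i-1}\subseteq Sx$.

**(B3)** *If $y$ has level $i$, then $U_{i-1}\subseteq Z(y)\subseteq U_i$, and $\bar Z(\bar y):=Z(y)/U_{i-1}$ depends only on $\bar y$. Lemma 1 applies to every $M_i\in\mathcal S_i$, with the vector $\bar y$ and the subspace $\bar Z(\bar y)$.*

An element $y\otimes f$ of $S$ maps $U_{i-1}$ into $V_{i-1}\cap\mathbb Fy=0$. This gives the first inclusion. The second inclusion and the independence of the representative hold because $(U_i,V_i)$ and $(U_{i-1},V_{i-1})$ are cuts. Finally, adding $y\otimes f\in S$ to $M$ changes only its $i$-th diagonal block. By (B1), it preserves the rank of that block.

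**(B4)** *If $x,y$ have level $i$ and $\bar y\in\mathcal S_i\bar x$, then $(x,y)$ is a pivot and*
$$c(x,y)=n+\dim S_i\bar x-\dim\bigl(\bar Z(\bar y)+\mathbb F\bar x\bigr).$$

This follows from (B2) and (B3).

Put $z_i=\min\{\dim\bar Z(\bar y):\bar y\in\bar V_i\setminus\{0\}\}$. Call block $i$ *degenerate* if $\mathcal S_i\bar x=\{0\}$ for some $\bar x\ne0$. Call it *full* if $\mathcal S_i\bar x=\bar V_i$ for all $\bar x\ne0$.

## 3. Three counting lemmas

**Lemma 4.** *Suppose that block $i$ satisfies the following two conditions.*

**(H1)** *$\dim S_i\bar x\ge z_i$ for all $\bar x\ne0$.*

**(H2)** *$\dim S_i\bar x\ge\dim(\bar Z(\bar y)+\mathbb F\bar x)$ whenever $\bar y\neq0$ and $0,\bar y\in\mathcal S_i\bar x$.*

*Then block $i$ is full and $z_i=n_i$.*

*Proof.* We work inside block $i$ and drop the bars. Write $\mathcal A=\mathcal S_i$, $z=z_i$, $Z_y=\bar Z(y)$ and $m(x)=\dim S_ix$. Let $M$ be uniformly random in $\mathcal A$. For nonzero $x,y$ define
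$$w(x,y)=\Pr(Mx=y)-\Pr(Mx=0)+\frac Q{Q-1}\Pr\bigl(Mx=0,\ y\notin\operatorname{im}M\bigr).$$
We claim that
$$\sum_{x\in Z_y\setminus\{0\}}w(x,y)=1.\tag{4}$$
Consider the corresponding sum of indicator functions for a fixed $M$.

- If $y\in\operatorname{im}M$, Lemma 1(a) shows that it equals $|Z_y\cap\ker M|-(|Z_y\cap\ker M|-1)=1$.
- If $y\notin\operatorname{im}M$, then $M$ has nullity $k$, and Lemma 1(b) shows that it equals $-(Q-1)+Q=1$.

This proves (4). In particular $z\ge1$.

Put
$$Y=\{y\ne0:\dim Z_y=z\},\qquad X=\{x\ne0:0\in\mathcal Ax,\ m(x)=z\},$$
and $X_y=\{x\in X:y\in\mathcal Ax\}$ for $y\in Y$.

If $x\in X$, then $\mathcal Ax$ is a linear space of dimension $z$. By (H2), each of its nonzero vectors $y$ satisfies $y\in Y$ and $x\in Z_y$. Hence $X_y\subseteq Z_y\setminus\{0\}$ and $\sum_{y\in Y}|X_y|=(q^z-1)|X|$.

Call $(x,y)$ *exceptional* if $y\in Y$, $x\in Z_y\setminus\{0\}$ and $x\notin X_y$. The number of exceptional pairs is
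$$e=(q^z-1)(|Y|-|X|).$$
Every exceptional pair satisfies $w(x,y)\le q^{-z}$. Indeed, $m(x)\ge z$ by (H1), and there are three cases.

- If $0\notin\mathcal Ax$, then $w(x,y)\le q^{-m(x)}$.
- If $0\in\mathcal Ax$ and $y\notin\mathcal Ax$, then $w(x,y)\le q^{-m(x)}/(Q-1)$.
- If $0,y\in\mathcal Ax$, then $m(x)\ge z+1$ because $x\notin X_y$. So $w(x,y)\le\frac Q{Q-1}q^{-z-1}\le q^{-z}$.

Next let $x\in X$. Since $\operatorname{im}M$ has codimension at most $k$, at most $q^z(1-1/Q)$ vectors of $\mathcal Ax$ lie outside it. Therefore
$$\sum_{y\in\mathcal Ax\setminus\{0\}}w(x,y)\le\frac Q{Q-1}\cdot q^{-z}\cdot q^z\Bigl(1-\frac1Q\Bigr)=1.$$
Summing (4) over $y\in Y$ now gives $|Y|\le|X|+eq^{-z}$, that is, $e/(q^z-1)\le e/q^z$. So $e=0$, which means
$$X_y=Z_y\setminus\{0\}\qquad\text{for all }y\in Y.\tag{5}$$

Fix $y\in Y$. By (5), the first two terms of each $w(x,y)$ in (4) cancel. So there exist $M_0\in\mathcal A$ and $x_0\in X_y$ with $M_0x_0=0$ and $y\notin\operatorname{im}M_0$. Put $W=\mathcal Ax_0$, a linear space of dimension $z$.

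Let $x\in Z_y\setminus\{0\}$. The $z$-dimensional linear space $\mathcal Ax$ contains $y$, so it is spanned by its vectors $y'\notin\operatorname{im}M_0$. Each such $y'$ lies in $Y$, and $x_0\in Z_{y'}$ by Lemma 1(b). By (5), $y'\in W$. Thus $\mathcal Ax=W$ for all $x\in Z_y\setminus\{0\}$.

Consequently every nonzero $y'\in W$ satisfies $Z_y\setminus\{0\}\subseteq X_{y'}$, and so $Z_{y'}=Z_y$. The preimages of $Z_y$ and $W$ in $U_i$ and $V_i$ therefore form a cut. Our chain contains all the cuts, and $z\ge1$, so this cut is $(U_i,V_i)$. Both conclusions follow. ∎

**Lemma 5.** *Suppose that all blocks are full. If $k=1$, then $n=q$ and $\mathcal S$ is equivalent to a standard space of type II. If $k\ge2$, then $\dim\mathcal S\le\delta(n)$, with strict inequality when $q\ge3$.*

*Proof.* Counting the nonzero kernel vectors of $M_i$ gives
$$(Q-1)\Pr(M_i\text{ is singular})=\sum_{\bar x\ne0}\Pr(M_i\bar x=0)=1-q^{-n_i}.\tag{6}$$
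This is positive, so $n_i\ge k$. By (B1), $\sum_i(1-q^{-n_i})=Q-1$. Each term lies in $[1-1/Q,\,1)$. Hence $\ell=Q$ and $n_i=k$ for all $i$.

Thus $\mathcal S_i$ contains $0$, and its nonzero elements are invertible. Being full, it is a linear space of dimension $k$. So the sets $\mathcal D_i=\{M_i=0\}$ partition $\mathcal D$ into $Q$ affine subspaces of codimension $k$.

Let $L_i\subseteq D^*$ be the $k$-dimensional annihilator of the direction of $\mathcal D_i$. Then $D^*=\sum_iL_i$. Also $L_i\cap L_j\ne0$ for $i\neq j$, because otherwise $\mathcal D_i$ and $\mathcal D_j$ would meet.

If $k=1$, all the $L_i$ coincide and $\mathcal D$ is a line. The $q$ diagonal entries are nonconstant affine functions on it with distinct zeros. Rescaling the rows gives type II.

For $k\ge2$, by (3) we must show that $\dim D\le(Q-1)\binom k2$, strictly if $q\ge3$. If $k\ge3$, then
$$\dim D\le k+(Q-1)(k-1)<(Q-1)k\le(Q-1)\binom k2.$$

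If $k=2$, the planes $L_i$ meet pairwise, so they lie in a common $3$-dimensional space or contain a common line. In the second case there is a nonconstant affine function on $\mathcal D$ that is constant on each $\mathcal D_i$. The $\mathcal D_i$ inside one of its $q$ level sets are disjoint hyperplanes of that level set, so they are parallel. There are then at most $q$ distinct $L_i$, all containing one line. In both cases $\dim D\le q+1\le q^2-1$, and the last inequality is strict for $q\ge3$. ∎

**Lemma 6.** *Let $K=\bigcap_{M\in\mathcal S}\ker M$, and suppose that $0<\dim K<k$. Then there is a pivot $(x,y)$ with $\dim Sx<\dim Z(y)$ and $\dim Sx\le n-2$.*

*Proof.* Choose $x\notin K$ with $m=\dim Sx$ minimal, and choose any nonzero $y\in\mathcal Sx$. Since $K\subseteq Z(y)$, we can write $Z(y)=K\oplus Z'$.

By Lemma 1 and $\dim K<k$, each $M\in\mathcal S$ sends some nonzero vector of $Z'$ to $y$ or to $0$. Hence $1\le2(|Z'|-1)q^{-m}$, which gives $m\le\dim Z'<\dim Z(y)$.

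Put $b=\dim K$. Counting kernel vectors in a complement of $K$ in $U$ gives
$$q^{k-b-1}\le q^{k-b}-1<q^{n-b}q^{-m}.$$
So $m\le n-k\le n-2$. ∎

## 4. Proof of Theorem A

**Proposition 7.** *Every $k$-space of size $n$ has dimension at most $\delta(n)$. If $k=1$ and $n=q$, equality implies that it is equivalent to a standard space of type II.*

*Proof.* We use induction on $n$. If $n=k$, then $\mathcal S=\{0\}$. Let $n>k$.

*Case 1: some pivot has cost at most $n-1$.* By (2) and induction, $\dim\mathcal S\le\delta(n-1)+n-1\le\delta(n)$.

In the remaining cases, every pivot has cost at least $n$.

*Case 2: $\ell\ge2$ and some block $i$ is degenerate.* By (B1), $\mathcal S_i$ is a $k$-space of size $n_i<n$, and every other $\mathcal S_j$ consists of invertible maps. Since $\mathcal D\subseteq\prod_j\mathcal S_j$, formula (3), induction and (K1) give
$$\dim\mathcal S\le\binom n2-\binom k2+\varepsilon(n_i)\le\delta(n).\tag{7}$$

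*Case 3: $\ell=1$ and the only block is degenerate.* The common kernel $K$ is nonzero. If $\dim K<k$, Lemma 6 would give a pivot of cost at most $n-1$. So $\dim K=k$. Applying (K1) to the induced maps $U/K\to V$ gives $\dim\mathcal S\le\binom n2-\binom k2$.

*Case 4: no block is degenerate.* By (B4), $\dim S_i\bar x\ge\dim(\bar Z(\bar y)+\mathbb F\bar x)$ for every nonzero $\bar y\in\mathcal S_i\bar x$. Such a $\bar y$ exists for each $\bar x\neq0$. So (H1) and (H2) hold in every block. By Lemma 4 all blocks are full, and Lemma 5 gives the bound.

If $k=1$ and $n=q$, Cases 1–3 give $\dim\mathcal S\le\binom n2<\delta(n)$. Equality then forces Case 4, and Lemma 5 gives type II. ∎

*Proof of Theorem A.* For the upper bound, the case $p=r$ is (K1), and the case $n=p>r$ is Proposition 7 with $k=n-r$. If $n>p>r$, append $n-p$ zero columns. This gives a $k$-space with $k=n-r\ge2$, and Proposition 7 applies with $\varepsilon(n)=0$.

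For the lower bound when $\varepsilon=0$, take the matrices $\begin{pmatrix}W&0\\B&0\end{pmatrix}$ with $W$ upper unitriangular of size $r$ and $B$ arbitrary. When $\varepsilon=1$, take the upper triangular matrices with diagonal $(t-a_1,\dots,t-a_q,1,\dots,1)$, where $t\in\mathbb F$. ∎

## 5. Proof of Theorem B

Throughout this section $q\ge3$. A space of linear maps is called standard if it is represented by a standard space in suitable bases. We prove the following.

**Proposition 8.** *Every $k$-space of size $n$ and dimension $\delta(n)$ is standard. It is of type I if $\varepsilon(n)=0$, and of type II if $\varepsilon(n)=1$.*

### 5.1 Two properties of standard spaces

Let $\mathcal T$ be standard of size $n'$, and let $(U'_j,V'_j)$ be the flags defined by its blocks. These pairs are cuts.

Suppose that $v\in V'_j\setminus V'_{j-1}$ and $v\otimes f\in T$. Then $f$ vanishes on $U'_{j-1}$, and all diagonal blocks of $v\otimes f$ other than the $j$-th vanish. The $j$-th vanishes too, because alternating matrices never have rank one and the linked entries of an element of $T$ are all equal. Hence $Z(v)=U'_j$. This has two consequences.

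**(S1)** *The pairs $(U'_j,V'_j)$ are all the cuts of $\mathcal T$.*

By Lemma 3, any other cut $(Z,W)$ would lie strictly between those of indices $j-1$ and $j$, for some $j$. A vector $v\in W\setminus V'_{j-1}$ would then have $Z(v)\subseteq Z\subsetneq U'_j$.

**(S2)** *Every nonzero subspace $G$ of the target is spanned by nonzero vectors $v$ with $\dim R(v)\le n'-\dim G$.*

Take the least $j$ with $G\subseteq V'_j$, and use the vectors of $G\setminus V'_{j-1}$.

### 5.2 Tight pivots

We prove Proposition 8 by induction on $n$. The case $n=k$ is trivial. For $k=1$, the case $1<n<q$ is (K4), and the case $n=q$ is in Proposition 7.

So assume that $n>k$, and that $k\ge2$ or $n>q$. Then $\delta(n)=\delta(n-1)+n-1$. Let $\mathcal S$ be a $k$-space of size $n$ and dimension $\delta(n)$.

By (2) and Proposition 7, every pivot has cost at least $n-1$. Call a pivot *tight* if its cost is exactly $n-1$. If $(x,y)$ is tight, then by induction $\mathcal T=\mathcal S[x,y]$ is standard, of type I if $k\ge2$ and of type II if $k=1$.

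For $v\notin\mathbb Fy$, write $R_{\mathcal T}(v)$ for the space $R$ attached to $\mathcal T$ and the class of $v$. We regard it as a space of forms on $U$ that vanish at $x$. It is unchanged if $v$ is rescaled or shifted by a multiple of $y$, and
$$R_x(v)\subseteq R_{\mathcal T}(v).\tag{8}$$

**Claim 1.** *If $(x,y)$ is tight and $0\notin\mathcal Sx$, then $(Z(y)+\mathbb Fx,\ \operatorname{span}\mathcal Sx)$ is a cut.*

*Proof.* Let $m=\dim Sx$. Both spaces have dimension $m+1$, and the second is $\mathbb Fy\oplus Sx$. It suffices to show that $v\otimes R_x(y)\subseteq S$ for all $v$ in a spanning set of $Sx$.

By (S2), $Sx$ is spanned by nonzero vectors $v$ with $\dim R_{\mathcal T}(v)\le n-1-m$. For such a $v$ and $\lambda\ne0$, the pair $(x,y+\lambda v)$ is a pivot. So $\dim R_x(y+\lambda v)\ge n-1-m$. By (8), $R_x(y+\lambda v)=R_{\mathcal T}(v)$, and this space has dimension $n-1-m$.

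Using two distinct nonzero values of $\lambda$, we get $R_{\mathcal T}(v)\subseteq R_x(y)\cap R_x(v)$. Since $\dim R_x(y)=n-1-m$, it follows that $R_x(y)\subseteq R_x(v)$. ∎

**Claim 2.** *If $(x,y)$ is tight and $0\in\mathcal Sx$, then $x\notin Z(y)$.*

*Proof.* Choose $N\in S$ with $Nx=y$, and let $\tilde N:U/\mathbb Fx\to V/\mathbb Fy$ be the induced map. For $\lambda\in\mathbb F$, let $\mathcal T_\lambda$ be the set of maps $U/\mathbb Fx\to V/\mathbb Fy$ induced by those $M\in\mathcal S$ with $Mx=\lambda y$. Then $\mathcal T_\lambda=\mathcal T_0+\lambda\tilde N$.

For $\lambda\neq0$, the pivot $(x,\lambda y)$ is tight, so $\mathcal T_\lambda$ is standard. These spaces have the same direction $T$, and hence the same cuts. There are at least two nonzero values of $\lambda$, so $\mathcal T_0$ is also block upper triangular for these cuts.

An element of $\mathcal T_0$ has rank at least $n-k-1$, so its nullity is at most $k$. We show that its nullity is exactly $k$.

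If $k\ge2$, the zero block of $\mathcal T_\lambda$ (for $\lambda\neq0$) is the only diagonal block of size at least $2$ on which $T$ vanishes. Its position therefore does not depend on $\lambda$, and this block vanishes on $\mathcal T_0$ too.

If $k=1$, use bases in which $\mathcal T_1$ has standard form. The entries of $\mathcal T_0$ in the linked positions are $t-b_1,\dots,t-b_q$, with $t$ arbitrary and the $b_j$ fixed. The entries above the diagonal blocks are arbitrary. If two of the $b_j$ were equal, some block diagonal element of $\mathcal T_0$ would have nullity at least $2$. So the $b_j$ exhaust $\mathbb F$, and every element of $\mathcal T_0$ is singular.

Thus $\mathcal T_0+\mathbb F\tilde N$ is a $k$-space of size $n-1$. Since $\dim T=\delta(n-1)$, Proposition 7 forces $\tilde N\in T$. So some $N'\in S$ with $N'x=0$ induces $\tilde N$. Then $N-N'=y\otimes f$ with $f(x)=1$. ∎

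**Claim 3.** *Let $(x,y)$ be a pivot with $\dim Sx<\dim Z(y)$. Then it is tight, $x\in Z(y)$ and $0\notin\mathcal Sx$. Moreover, $(Z(y),\operatorname{span}\mathcal Sx)$ is a cut of dimension $\dim Sx+1$.*

*Proof.* Since $c(x,y)\ge n-1$, the cost formula gives tightness and $x\in Z(y)$. Apply Claim 2, and then Claim 1. ∎

**Claim 4.** *Every block of $\mathcal S$ satisfies (H2).*

*Proof.* Suppose not. By (B2) and (B4), there is a tight pivot $(x,y)$ with $0\in\mathcal Sx$ and with $x,y$ of the same level. Let $E=\mathcal Sx$, a linear space, and put $m=\dim E$ and $\mathcal T=\mathcal S[x,y]$.

We first show that $E$ is spanned by vectors $v$ for which $(x,v)$ is tight. By (S2), $E$ is spanned by $y$ together with vectors $v\notin\mathbb Fy$ satisfying $\dim R_{\mathcal T}(v)\le n-m$. For such a $v$, one of $(x,v)$ and $(x,v+y)$ is tight. Otherwise $R_x(v)$ and $R_x(v+y)$ would have dimension at least $n-m$, so both would equal $R_{\mathcal T}(v)$ by (8). That space would then lie in $R_x(y)$, which has dimension only $n-m-1$.

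By Claim 2, there are therefore a basis $v_1,\dots,v_m$ of $E$ and forms $f_j$ with $v_j\otimes f_j\in S$ and $f_j(x)=1$.

Let $M\in\mathcal S$ and write $Mx=\sum_j\mu_jv_j$. The map $M_0=M-\sum_j\mu_jv_j\otimes f_j$ lies in $\mathcal S$ and kills $x$. Since $x\notin Z(v_j)$, Lemma 1(b) gives $E\subseteq\operatorname{im}M_0$. Hence $\operatorname{im}M\subseteq\operatorname{im}M_0$, with equality because the ranks agree. So $y\in\operatorname{im}M$ for every $M\in\mathcal S$.

By Lemma 1(a),
$$\sum_{x'\in Z(y)\setminus\{0\}}\Pr(Mx'=y)\ge1.$$
Some term exceeds $q^{-\dim Z(y)}$, so there is a pivot $(x',y)$ with $\dim Sx'<\dim Z(y)$. By Claim 3, there is an index $j$ with $Z(y)=U_j$ and $y\in V_j$. As $x$ and $y$ have the same level, $x\in U_j=Z(y)$. This contradicts Claim 2. ∎

### 5.3 The case of a degenerate block

Suppose that block $i$ is degenerate.

If $\ell\ge2$, equality holds in (7). So $\mathcal S=\mathcal S_1\vee\dots\vee\mathcal S_\ell$, where $\dim\mathcal S_i=\delta(n_i)$, $\varepsilon(n_i)=\varepsilon(n)$, and the other $\mathcal S_j$ are optimal. Induction and (K2) finish this case.

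If $\ell=1$, the common kernel $K$ is nonzero. If $\dim K<k$, Lemma 6 and Claim 3 would give a cut of dimension between $1$ and $n-1$, contradicting $\ell=1$. So $\dim K=k$. Then $\varepsilon(n)=0$ by (K1), and $\mathcal S$ is of type I by (K3) and (K2).

### 5.4 The case of no degenerate block

Assume now that no block is degenerate. Call an index $j$ *active* if $\mathcal S_j$ contains a singular map.

**Claim 5.**

*(a) No element of $D$ has one block of rank one and all other blocks zero.*

*(b) If $x$ has level $i$ and $\mathcal S_i\bar x\ne\bar V_i$, then $\mathcal S_i\bar x$ is an affine hyperplane not containing $0$, and every pivot $(x,y)$ is tight.*

*(c) At least $Q$ indices are active.*

*Proof.* Suppose that $x$ has level $i$ and $\dim S_i\bar x<z_i$. There exists $y\in\mathcal Sx$ of level $i$, and Claim 3 applies to each such $y$. It gives $0\notin\mathcal Sx$, so by (B2) every $y\in\mathcal Sx$ has level $i$ and every pivot $(x,y)$ is tight. It also gives a cut whose first component $Z(y)$ satisfies $x\in Z(y)\subseteq U_i$. Hence $Z(y)=U_i$ and $\dim S_i\bar x=n_i-1$, so $z_i=n_i$.

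If no such $x$ exists, then (H1) holds, and $z_i=n_i$ by Claim 4 and Lemma 4.

So $z_i=n_i$ in all cases. This proves (a), and the first paragraph now proves (b).

By (b), $\Pr(M_i\bar x=0)\le q^{-n_i}$ for all $\bar x\ne0$. Counting as in (6), we get $\Pr(M_i\text{ is singular})<1/(Q-1)$. These probabilities sum to $1$, which proves (c). ∎

By Lemma 5 and our assumptions on $n,k,q$, some block $i$ is not full. Fix $x$ of level $i$ with $\mathcal S_i\bar x\neq\bar V_i$. By Claim 5(b), for every $y\in\mathcal Sx$ the vector $y$ has level $i$ and the space $\mathcal T_y=\mathcal S[x,y]$ is standard.

The images of the pairs $(U_j,V_j)$ in $U/\mathbb Fx$ and $V/\mathbb Fy$ are cuts of $\mathcal T_y$. Call the resulting diagonal blocks *coarse*. For $j\neq i$, the $j$-th coarse block of the map induced by $M$ is $M_j$. The $i$-th is the map $\bar U_i/\mathbb F\bar x\to\bar V_i/\mathbb F\bar y$ induced by $M_i$, possibly of size $0$. By (S1), each coarse block is made up of consecutive standard blocks of $\mathcal T_y$.

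The coarse diagonals of the elements of the direction $T_y$ are exactly those induced by
$$D_0=\{N\in D:N_i\bar x=0\}.$$
Indeed, an element of $S$ with diagonal in $D_0$ can be made to kill $x$ by adding an element of $V_{i-1}\otimes U_{i-1}^\perp$. Note that $D_0$ does not depend on $y$.

Let $J$ be the set of active indices other than $i$. By Claim 5(c), $|J|\ge Q-1\ge2$.

**Claim 6.** *We have $k=1$. For all $j\in J$ and $y\in\mathcal Sx$, the $j$-th coarse block of $\mathcal T_y$ contains a linked entry.*

*Proof.* For $j\ne i$, the space $\{N_j:N\in D_0\}$ has dimension

- $\binom{n_j}2$ if the $j$-th coarse block of $\mathcal T_y$ contains only anisotropic blocks;
- $\binom{n_j}2-\binom k2$ if it contains the zero block (here $k\ge2$);
- $\binom{n_j}2+1$ if it contains a linked entry (here $k=1$).

So the alternative that occurs does not depend on $y$. If $j\in J$, choose $M\in\mathcal S$ with $M_j$ singular and take $y=Mx$. This excludes the first alternative. A space of type I has only one zero block, while $|J|\ge2$. Hence $k=1$. ∎

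**Claim 7.** *We have $n_j=1$ for all $j\in J$.*

*Proof.* Suppose that $j\in J$ and $n_j\ge2$, and fix some $y_0\in\mathcal Sx$. By Claim 6, the $j$-th coarse block of $\mathcal T_{y_0}$ contains at least two standard blocks, so it contains a free entry above them. Hence there is $N\in D_0$ such that $N_j$ has rank one and $N_h=0$ for $h\ne i,j$.

Now let $y\in\mathcal Sx$ be arbitrary, and take an element of $T_y$ whose coarse diagonal is induced by $N$. For $h\in J\setminus\{j\}$, its $h$-th coarse block is zero and contains a linked entry. So all its linked entries vanish. By the form of a space of type II, we may replace its $i$-th coarse block by zero and stay in $T_y$.

We obtain $N^y\in D_0$ with
$$N^y_j=N_j,\qquad N^y_h=0\quad(h\ne i,j),\qquad N^y_i=\bar y\otimes f_y,\quad f_y(\bar x)=0.$$
By Claim 5(a), $f_y\ne0$.

There are $q^{n_i-1}$ values of $\bar y$, but only $q^{n_i-1}-1$ nonzero forms on $\bar U_i$ that vanish at $\bar x$. So $f_y=f_{y'}$ for some $y,y'$ with $\bar y\ne\bar y'$. Then $N^y-N^{y'}$ contradicts Claim 5(a). ∎

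*End of the proof of Proposition 8.* For $j\in J$, the scalar $M_j$ is a nonconstant affine function on $\mathcal D$. By (B1), the zero sets of these functions are disjoint hyperplanes, so they are parallel. After rescaling, $M_j=t-a_j$ for a single nonconstant affine function $t$ on $\mathcal D$ and distinct scalars $a_j$. In particular, $|J|$ is $q-1$ or $q$.

Fix $j_0\in J$ and consider the slice $\mathcal D'=\{t=a_{j_0}\}$. By (3), it has dimension $\sum_{h\notin J}\binom{n_h}2$. On it, the blocks indexed by $J$ are constant and all the others are invertible. By (K1), $\mathcal D'$ is the product of those constant blocks and of optimal spaces $\mathcal O_h$, for $h\notin J$.

By Claim 5(a), the direction of $\mathcal O_h$ contains no matrix of rank one. By (K2), each $\mathcal O_h$ is therefore equivalent to a single anisotropic block. In particular $n_h\le2$.

Suppose that $i$ is active. Then $n_i\ne1$, because $0\notin\mathcal S_i\bar x$. So $n_i=2$, and $D$ contains an element whose only nonzero block is an invertible matrix $\Omega$ in position $i$. Take $M\in\mathcal S$ with $M_i$ singular. By (B1), $\det(M_i+u\Omega)=0$ for all $u\in\mathbb F$. This is impossible for a polynomial of degree $2$, since $q\ge3$.

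So $i$ is not active, and $|J|=q$ by Claim 5(c). For $h\notin J$, the space $\mathcal S_h$ consists of invertible maps and contains $\mathcal O_h$. By (K1), $\mathcal S_h=\mathcal O_h$. Thus $\mathcal S$ is contained in a standard space of type II. The two spaces have the same dimension, so they are equal. ∎

*Proof of Theorem B.* The listed spaces have constant rank $r$ and the dimension given by Theorem A. Conversely, parts 2 and 3 follow from Proposition 8.

For part 1, append $n-p$ zero columns. Since $k=n-r\ge2$, Proposition 8 shows that the resulting space is of type I. It has a nonzero common kernel vector.

Its zero block must come first. Otherwise no nonzero vector of $U_1$ is killed by any element of the space, while every $x\notin U_1$ has $Sx\supseteq V_1\neq0$.

So its common kernel has dimension $n-r$, and that of the original space has dimension $p-r$. Applying (K3) modulo this kernel gives the stated form. ∎

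## 6. The field with two elements

Theorem A holds over $\mathbb F_2$, but Theorem B fails there, even if arbitrary optimal spaces are allowed in place of anisotropic blocks.

Put $\mu(u,v)=\begin{pmatrix}u&v\\v&u+v\end{pmatrix}$, which is invertible over $\mathbb F_2$ unless $u=v=0$. Consider all block upper triangular $8\times8$ matrices with diagonal blocks
$$\mu(a,b),\quad\mu(a,b+1),\quad\mu(a+1,c),\quad\mu(a+1,c+1)\qquad(a,b,c\in\mathbb F_2).$$
Exactly one diagonal block is zero and the others are invertible, so the rank is always $6$. The dimension is $24+3=27=d_6(8,8)$.

The direction of this space contains the identity matrix. The direction of a space $\mathcal N\vee\{0_{2\times2}\}\vee\mathcal M$ contains only singular matrices, so the two cannot be equivalent.

We do not classify the extremal spaces over $\mathbb F_2$. No classification is known there even for $n=p=r$; see [6, 8].
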